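\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\large\bf Hidden Symmetry of Generalized Yang--Coulomb Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A particle with isospin in an arbitrary rotationally invariant gauge field and matrix potential is studied in $D\ge3$ dimensions. All systems that conserve a Runge--Lenz vector of the Yang--Coulomb form with an attractive Coulomb term are found. For $D=5$ they are labelled by three spins, and the Yang--Coulomb system is the case of three equal labels. In every dimension there are infinitely many solutions whose gauge field is neither flat nor a Dirac--Yang monopole. The $SO(D+1)$ symmetry is proved for all solutions, and their negative spectrum is obtained with multiplicities.
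\end{abstract}

\section{Introduction}

The degeneracy of the hydrogen levels is explained by the Runge--Lenz vector [1]. This vector survives in the field of a Dirac monopole if a suitable inverse-square potential is added [2]. The same holds for Yang's $SU(2)$ monopole [3] in five dimensions. The resulting Yang--Coulomb system (YCS) was studied by Iwai [4] and by Mardoyan, Sissakian and Ter-Antonyan [5], who derived its spectrum from an $SO(6)$ symmetry.

Later work followed two lines. Meng [6] extended the YCS to all $D\ge3$, with the canonical $Spin(D-1)$ monopole and a scalar Coulomb potential. The isospin must then have highest weight $(T,\dots,T,\pm T)$, and only $T=0,\frac12$ is allowed for even $D$. On the other hand, matrix Coulomb potentials with hidden symmetry are known when there is no gauge field. They were found for differential forms [7], for any spin at $D=3$ [8], and for spins $\frac12$ and $1$ at any $D$ [9,10].

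Can a gauge field and a matrix Coulomb potential be combined so as to lift the restriction on the isospin? Consider
\begin{equation}\label{HM}
H=\tfrac12\pi_j\pi_j+U(x),\qquad M_k=\tfrac12\{\pi_i,J_{ik}\}+x_k\Gamma(x)
\end{equation}
on $\mathbb R^D\setminus\{0\}$. Here $\pi_j$ is the covariant momentum of any rotationally invariant unitary gauge field of finite rank, $J_{ik}$ is the total angular momentum, and $U,\Gamma$ are smooth invariant Hermitian matrix fields. We call (\ref{HM}) a \emph{generalized YCS} if $[H,M_k]=0$ and $\Gamma$ is positive definite. In [5,6], $\Gamma=e^2/r$.

Below we classify the generalized YCS in every dimension $D\ge3$, prove their $SO(D+1)$ symmetry and find their bound states. Every irreducible isospin occurs in some solution. The systems of [2,4,5,6] are exactly the solutions with a single isospin multiplet. To our knowledge, the curved solutions with several multiplets are new, even for $D=3$.

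\section{Notation and shift operators}

We put $\hbar=m=1$, $D=d+1$ and $d=2n+\sigma$ with $\sigma=0$ or $1$. The indices are $i,j,k=0,\dots,d$; $a,b,c=1,\dots,d$; $\alpha,\beta=2,\dots,d$. Only these are summed when repeated. A vector operator obeys $[J_{ik},v_j]=i\delta_{ij}v_k-i\delta_{kj}v_i$.

Let $V$ be a finite-dimensional unitary $Spin(d)$ module with generators $S_{ab}$. For an irreducible constituent $V_\lambda$ of highest weight $\lambda$ put
\[
l_{\pm p}=\pm\left(\lambda_p+\tfrac d2-p\right)\quad(p=1,\dots,n),\qquad
q(z)=z^\sigma\prod_p(z^2-l_p^2),\qquad q_\ve(z)=\frac{q(z)}{z^2-l_\ve^2}.
\]
The labels $\ve,\eta$ run over $\pm1,\dots,\pm n$, and $e_{\pm p}$ is plus or minus the $p$-th unit weight. The Casimir operator $X=\frac12S_{ab}S_{ab}$ equals $\sum_p l_p^2$ up to a constant.

We use the shift-operator technique of Bracken, Green and Gould [11]. The product $V_\lambda\otimes\mathbb C^d$ contains $V_{\lambda+e_\ve}$ once whenever $\lambda+e_\ve$ is dominant; such an $\ve$ is called \emph{admissible}. If $\sigma=1$ and $\lambda_n>0$, the product also contains $V_\lambda$, to which we give the extra admissible label $0$, with $l_0=-\frac12$. Write the projectors $P_\ve$ on these summands as $d\times d$ matrices with operator entries. Comparison of Casimir operators and Weyl's dimension formula give
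\[
\Lambda_{ab}:=\left(\tfrac d2-1\right)\delta_{ab}-iS_{ab}=\sum l_\ve(P_\ve)_{ab},\qquad
w_\ve:=\tr P_\ve=\frac{q_\ve(l_\ve+1)}{q_\ve(l_\ve)}\quad(\ve\ne0).
\]
The trace and the transposition $t$ act on the indices $a,b$ only. Commuting $S$ through a tensor operator $T_{ab}$ yields
\begin{equation}\label{transp}
(\Lambda T)^t=-T^t(\Lambda+1)+\tr T-T,\qquad\text{hence}\qquad
P_\eta^t(\Lambda+l_\eta+1)=w_\eta-P_\eta .
\end{equation}

A Hermitian vector operator $\Phi_a$ on $V$ is a sum of components $\Phi_a^\ve$, which shift $\lambda$ by $e_\ve$, and possibly a diagonal component $\Phi_a^0$. Put $\rho_\ve=\Phi_a^{-\ve}\Phi_a^\ve\ge0$. A step $\lambda\to\lambda+e_\ve$ with $\rho_\ve\ne0$ is called a \emph{link}. Unprimed quantities refer to $\lambda$, and primed ones to $\lambda+e_\ve$. By the Wigner--Eckart theorem, $\Phi^\ve$ is fixed by $P_\ve$ as a row and by $P'_{-\ve}$ as a column, and
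\begin{equation}\label{WE}
\Phi_a^{-\ve}\Phi_b^\ve=\frac{\rho_\ve}{w_\ve}(P_\ve)_{ab},\qquad
\Phi^\ve\rho_\ve=w_\ve\,\rho'_{-\ve}\Phi^\ve .
\end{equation}

For $|\ve|\ne|\eta|$ put $T_{ab}=\Phi^\eta_a\Phi^\ve_b$, $\tilde T_{ab}=\Phi^\ve_a\Phi^\eta_b$ and $\delta=l_\ve-l_\eta\neq0$. We call $\Phi$ \emph{compatible} if $T+\tilde T$ is always symmetric. From (\ref{transp}), $T^t(l_\eta-\Lambda)=T$ and $\tilde T^t(l_\ve-\Lambda)=\tilde T$. Therefore $T^tP_\ve=-T/\delta$ and $\tilde T^tP_\eta=\tilde T/\delta$. Compatibility gives $(T^t+\tilde T^t)P_\eta=\tilde T$. Since $T^t=T^t(P_\ve+P_\eta)$, we obtain
\begin{equation}\label{exch}
\delta\,\Phi^\eta_b\Phi^\ve_a+\Phi^\eta_a\Phi^\ve_b=(\delta-1)\Phi^\ve_a\Phi^\eta_b .
\end{equation}

Two consequences will be needed. Multiply (\ref{exch}) by $\Phi_b^{-\eta}$ on the left and use (\ref{transp}), (\ref{WE}). This gives
\[
(\delta-\delta^{-1})\rho'_\eta\Phi^\ve_a=(\delta-1)\Phi_b^{-\eta}\Phi_a^\ve\Phi_b^\eta .
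\]
Relation (\ref{exch}) for the pair $(\ve,-\eta)$ at $\lambda+e_\eta$, multiplied by $\Phi^\eta_b$ on the right, gives
\[
(l_\ve+l_\eta+1)\Phi_b^{-\eta}\Phi_a^\ve\Phi_b^\eta=(l_\ve+l_\eta)\Phi_a^\ve\rho_\eta .
\]
Thus
\begin{equation}\label{rho}
\left((l_\ve+1)^2-l_\eta^2\right)\rho'_\eta\Phi^\ve=(l_\ve^2-l_\eta^2)\Phi^\ve\rho_\eta .
\end{equation}
This holds also for $\delta=1$. In that case $\eta$ is inadmissible, so $\tilde T=0$ and $T^t=T=-T$, and both sides vanish.

Next, suppose that the weights of $V$ fill a box (a product of intervals), that $\Phi^0=0$, and that $\rho_\ve$ is a nonzero scalar for every step inside the box. The reduced matrix elements of $\Phi$ are then multiples of unitary maps between the multiplicity spaces. By (\ref{exch}), the two paths across an elementary square differ by a scalar that depends only on $\lambda,\ve,\eta$. Every closed path in a box is composed of such squares. We arrive at the following uniqueness property.

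\medskip\noindent
(U) \emph{If such a compatible pair $(S,\Phi)$ is irreducible, then $V$ is multiplicity free, and the box and the numbers $\rho_\ve$ determine the pair up to unitary equivalence.}

\section{Monopoles with SO(D) symmetry}

Write $\pi_j=-i\nabla_j$ and $[\pi_i,\pi_j]=iF_{ij}$. Rotational invariance means that
\[
J_{ik}=x_i\pi_k-x_k\pi_i+S_{ik}(x)
\]
generates $Spin(D)$ and that $\pi_j$ is a vector. The latter condition reads
\begin{equation}\label{dS}
\nabla_jS_{ik}=x_kF_{ij}-x_iF_{kj}.
\end{equation}
Invariant fields are determined by their values on the positive $x_0$-axis. Identify the fibres along this axis by parallel transport. We obtain a $Spin(d)$ module $V$ with generators $S_{ab}$, and a vector operator $\Phi_a=S_{a0}$ on it. On the axis $r\pi_a=J_{0a}+\Phi_a$, so an invariant tensor field obeys
\begin{equation}\label{nabla}
r\nabla_aT=i[\Phi_a,T]+i[J_{0a},T].
\end{equation}
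The last term only rotates the indices of $T$. Applying this to (\ref{dS}), we find
\begin{equation}\label{G}
rF_{a0}=\partial_r\Phi_a,\qquad r^2F_{ab}=-G_{ab},\qquad G_{ab}:=S_{ab}+i[\Phi_a,\Phi_b].
\end{equation}

Conversely, every pair $(S,\Phi)$ defines an invariant gauge field [12]. For constant $\Phi$ one can take $\pi_j=-i\partial_j-A_j$ with
\begin{equation}\label{A}
A_0=\frac{x_a\Phi_a}{r^2},\qquad
A_a=\frac{S_{ab}x_b}{r(r+x_0)}-\frac{\Phi_a}{r}+\frac{x_ax_b\Phi_b}{r^2(r+x_0)} .
\end{equation}
The monopoles of Dirac, Yang and Meng have $\Phi=0$. Flat fields have $G=0$.

\section{SO(D+1) symmetry}

Put $K_i=\frac12\{\pi_j,F_{ij}\}$. Since $H$ commutes with $J_{ik}$,
\[
i[H,M_k]=\tfrac12\{K_i-\nabla_iU,J_{ik}\}+\tfrac12\{\pi_j,\nabla_j(x_k\Gamma)\}+ix_k[U,\Gamma].
\]
The second-order part is $x_iF_{ij}\pi_j\pi_k$. Conservation of $M_k$ therefore requires $x_iF_{ij}=0$, which by (\ref{G}) means that $\Phi$ is constant. Assume this, and put $I_j=\nabla_iF_{ij}$. Then
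\[
x_iK_i=0,\qquad \pi_iK_i=\tfrac i2(F_{ij}F_{ij}-I_j\pi_j),\qquad \nabla_jI_j=0 .
\]
Hence $(x_i\pi_k-x_k\pi_i)K_i=iK_k-x_k\pi_iK_i$ has Hermitian part $-\frac14I_k$. Also $[\nabla_jS_{ik},F_{ij}]=0$ by (\ref{dS}), so that $\{K_i,S_{ik}\}=\frac12\{\pi_j,\{F_{ij},S_{ik}\}\}$. Altogether $i[H,M_k]=\frac12\{\pi_j,Q_{jk}\}+R_k$, where
\begin{align*}
Q_{jk}&=\tfrac12\{F_{ij},S_{ik}\}+x_k\nabla_j(U+\Gamma)+\delta_{jk}(\Gamma-r\partial_rU),\\
R_k&=-\tfrac14I_k-\tfrac12\{\nabla_iU,S_{ik}\}+ix_k[U,\Gamma].
\end{align*}

We evaluate these tensors on the axis by (\ref{nabla}) and (\ref{G}). The component $Q_{0b}$ vanishes identically. The equations $Q_{00}=Q_{ab}=0$ give
\begin{gather}
\Gamma=\frac Zr,\qquad U=\frac W{r^2}-\frac Zr+U_0,\label{U}\\
\{G_{ca},S_{cb}\}=4W\delta_{ab},\label{a}
\end{gather}
with constant Hermitian matrices $Z,W,U_0$ that commute with $S_{ab}$. For the other components we use $I_0=0$, $r^3I_b=-i[\Phi_a,G_{ab}]$, and the identity $\{S_{ab},v_a\}=i[X,v_b]$ for vector operators. Separating the powers of $r$ in $Q_{a0}=R_b=R_0=0$, we get
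\begin{gather}
\{G_{ba},\Phi_b\}=2i[\Phi_a,W],\qquad
i[\Phi_a,G_{ab}]=4\{W,\Phi_b\}-2[X,[\Phi_b,W]],\label{b}\\
\{Z,\Phi_b\}=[X,[\Phi_b,Z]],\label{c}\\
[\Phi_a\Phi_a,W]=[\Phi_a\Phi_a+2W,Z]=[U_0,\Phi_a]=[U_0,Z]=0.\label{d}
\end{gather}
Equations (\ref{U})--(\ref{d}), with constant $\Phi$, are necessary and sufficient for $[H,M_k]=0$. For flat fields, (\ref{c}) is Nikitin's determining equation [8,9]. The matrix $U_0$ only shifts the energies of decoupled subsystems, so we set $U_0=0$.

To find $[M_i,M_k]$, pass to the wave function $u=r^{d/2}\psi$ and put $\omega_k=x_k/r$. Then
\begin{equation}\label{rad}
H=-\frac12\partial_r^2+\frac{\Omega}{2r^2}-\frac Zr,\qquad
M_k=-iB_k\partial_r+\frac{\tilde B_k}{r}+Z\omega_k .
\end{equation}
Here $\Omega=-\Delta+2W+\frac14d(d-2)$, where $\Delta$ is the covariant Laplacian on the unit sphere. The operators $B_k=\frac12\{\omega_i,J_{ik}\}$ and $\tilde B_k$ also act on the sphere. The commutation rules of $J$ and $\omega$ give
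\[
[B_i,B_k]=-iJ_{ik},\qquad [B_i,\omega_k]=i(\omega_i\omega_k-\delta_{ik}),\qquad [B_k,Z]=0 .
\]
It follows that
\[
[M_i,M_k]+2iHJ_{ik}=C_1r^{-1}\partial_r+C_2r^{-2}+C_3r^{-1}
\]
with some operators $C_1,C_2,C_3$ on the sphere. The left side commutes with $H$. In the commutator of the right side with $H$, the coefficient of $\partial_r^2$ gives $C_1=0$. The coefficient of $\partial_r$ then gives $C_2=C_3=0$. Thus
\begin{equation}\label{MM}
[M_i,M_k]=-2iHJ_{ik}.
\end{equation}
On negative-energy states, $J_{ik}$ and $J_{*k}=(-2H)^{-1/2}M_k$ therefore generate $so(D+1)$, with $*$ as the extra index.

\section{Classification of the generalized YCS}

Every generalized YCS is a direct sum of irreducible ones, in which $S,\Phi,Z$ act irreducibly on $V$. We first derive the necessary form of an irreducible solution, and then construct it.

\subsection*{The Coulomb matrix}

The components of (\ref{c}) are $\{Z,\Phi^0\}=0$ and $(l_\ve+1)Z'\Phi^\ve=l_\ve\Phi^\ve Z$. Since $Z>0$,
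\begin{equation}\label{links}
\Phi^0=0,\qquad l_\ve(l_\ve+1)>0\ \text{ on every link}.
\end{equation}
Hence $l_n$ is positive on all of $V$, or zero on all of $V$, or negative on all of $V$. The last case occurs only for odd $D$ and is the mirror image of the first, so we assume $l_n\ge0$. The product of $Z$ with the nonzero $l_p$ commutes with $S,\Phi,Z$. By Schur's lemma,
\begin{equation}\label{Z}
Z=Z_\lambda:=\kappa\prod_{p:\ l_p\ne0}l_p^{-1}\quad\text{on }V_\lambda,\qquad\kappa>0 .
\end{equation}
In particular, $S$ and $\Phi$ alone act irreducibly.

\subsection*{A central polynomial}

The antisymmetric part of (\ref{a}) is $[X,G_{ab}]=0$. A shift by $e_\ve+e_\eta$ with $|\ve|\neq|\eta|$ changes $X$ by $2(l_\ve+l_\eta+1)$, and this vanishes only if both steps are inadmissible. A shift by $2e_\ve$ cannot occur in an antisymmetric tensor. So $G$ preserves $\lambda$, which says precisely that $\Phi$ is compatible.

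Write $iG=\sum g_\ve P_\ve$. Since $\{G_{ca},S_{cb}\}=-2(iG\Lambda)_{ab}$, equation (\ref{a}) becomes
\begin{equation}\label{lg}
l_\ve g_\ve+2W=0\quad\text{for all admissible labels, including $0$}.
\end{equation}
On a link we have $G_{ba}\Phi_b^\ve=ig'_{-\ve}\Phi^\ve_a$ and $\Phi_b^\ve G_{ba}=-i\Phi_a^\ve g_\ve$. Given (\ref{lg}), the first equation in (\ref{b}) is therefore equivalent to
\begin{equation}\label{Wlink}
\left((l_\ve+1)^2-1\right)W'\Phi^\ve=(l_\ve^2-1)\Phi^\ve W .
\end{equation}
The second equation in (\ref{b}) reduces to the same relation multiplied by $2l_\ve+1$.

On each isotypic component of $V$ define
\begin{equation}\label{f}
\Theta(z)=(z+1)\Big(z+\frac d2-\sum_\eta\frac{\rho_\eta}{z-l_\eta}\Big)-2W,\qquad f(z)=q(z)\Theta(z).
\end{equation}
Then $f=z^{d+2}+(\frac d2+1)z^{d+1}+\cdots$ is a polynomial with matrix coefficients, and
\begin{equation}\label{fl}
f(l_\ve)=-2l_\ve(l_\ve+1)q_\ve(l_\ve)\rho_\ve .
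\end{equation}
Insert (\ref{WE}) and (\ref{transp}) into $iG_{ab}=iS_{ab}-\Phi_a\Phi_b+\Phi_b\Phi_a$. The result is
\[
g_\ve=\frac d2-1-l_\ve-\frac{(2l_\ve+2)\rho_\ve}{(2l_\ve+1)w_\ve}+\sum_\eta\frac{\rho_\eta}{l_\ve+l_\eta+1}.
\]
Terms with vanishing $\rho$ are omitted, and $\rho_0=0$; by (\ref{links}) no remaining denominator is zero. For admissible labels this formula can be written as
\begin{equation}\label{key}
\begin{aligned}
q(l_\ve+1)(l_\ve g_\ve+2W)&=f(l_\ve)-(-1)^df(-1-l_\ve)&&\text{if }l_\ve\ne-\tfrac12,\\
l_\ve g_\ve+2W&=-\Theta(-\tfrac12)&&\text{if }l_\ve=-\tfrac12 .
\end{aligned}
\end{equation}
In the first line $q(l_\ve+1)\neq0$.

The polynomial $f(z)-(-1)^df(-1-z)$ has degree at most $d-1$. By (\ref{lg}) and (\ref{key}), it vanishes at every admissible $l_\ve\ne-\frac12$. At the remaining $l_{\pm p}$ both of its terms vanish. Indeed, there $\rho_\ve=0$, and $-1-l_\ve$ is either some $l_\eta$ with $\rho_\eta=0$ or, for $\sigma=1$, the root $0$ of $q$. Together with the reflected point $-1-l_1$, this gives at least $d$ distinct zeros. Hence
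\begin{equation}\label{sym}
f(-1-z)=(-1)^df(z).
\end{equation}

Now fix a link. The polynomial $f_{\lambda+e_\ve}(z)\Phi^\ve-\Phi^\ve f_\lambda(z)$ has degree at most $d$ and obeys (\ref{sym}). We count its zeros.
\begin{itemize}
\item It vanishes at $l_\ve$ and $-1-l_\ve$, by (\ref{WE}), (\ref{fl}) and (\ref{sym}).
\item It is divisible by $q_\ve$, which has degree $d-2$. This follows from (\ref{rho}), because
\[
f(z)\equiv-(z+1)\sum_{|\eta|\ne|\ve|}(l_\eta^2-l_\ve^2)\rho_\eta\frac{q_\ve(z)}{z-l_\eta}\pmod{q_\ve}.
\]
\item For $d\ge3$ it vanishes at $-1-z_*$, where $z_*$ is the largest root of $q_\ve$. For $d=2$ it vanishes at $-1$, by (\ref{Wlink}).
\end{itemize}
The three groups are disjoint, by (\ref{links}) and $q_\ve(l_\ve)q_\ve(l_\ve+1)\ne0$. They contain $d+1$ zeros with multiplicity, so the polynomial is zero. Thus $f$ commutes with $\Phi$, and it is one scalar polynomial on the whole of $V$.

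\subsection*{The allowed isospins}

By (\ref{links}) and (\ref{fl}), a link exists exactly when $l_\ve(l_\ve+1)>0$ and $f(l_\ve)\ne0$. This condition involves one coordinate only. The weights of $V$ therefore fill a box $m_p\le l_p\le\bar m_p-1$, and dominance gives
\begin{equation}\label{chain}
\bar m_1>m_1\ge\bar m_2>m_2\ge\dots\ge\bar m_n>m_n .
\end{equation}
By (\ref{sym}), $f=(z+\frac12)^\sigma\tilde f(y)$, where $y=z(z+1)$ and $\tilde f$ is monic of degree $n+1$. No link leaves the box. Hence $m(m-1)$ is a root of $\tilde f$ for every member $m$ of (\ref{chain}), except possibly for $m_n=\frac12$ when $\sigma=1$. The function $m(m-1)$ is injective for $m\ge\frac12$. There are three cases.
\begin{itemize}
\item If $\sigma=0$ and $m_n>0$, then $\bar m_1,\dots,\bar m_n,m_n$ already supply all $n+1$ roots.
\item If $\sigma=0$ and $l_n\equiv0$, then $z^2$ divides $f$, so $y^2$ divides $\tilde f$. The other roots come from $\bar m_1,\dots,\bar m_{n-1}$. For $n>1$ this forces $m_{n-1}=1=\bar m_n$.
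\item If $\sigma=1$, then $f(0)=0$. The other roots come from $\bar m_1,\dots,\bar m_n$. This forces $m_n=\frac12$ or $1$.
\end{itemize}
In each case no further root is available, so all weak inequalities in (\ref{chain}) are equalities.

Put $m_0=\bar m_1$ and $m_p=\mu_p+\frac d2-p$ for $p=0,\dots,n$. The numbers $\mu_0\ge\dots\ge\mu_n\ge0$ are all integers or all half-odd integers, and
\begin{equation}\label{mu}
\mu_n>0\ \text{ or }\ \mu_{n-1}=\mu_n=0\quad(D\text{ odd}),\qquad
\mu_n\in\{0,\tfrac12\}\quad(D\text{ even}).
\end{equation}
By (U), the solution with given $\mu$ and $\kappa$ is unique, and
\begin{equation}\label{V}
V=\bigoplus_{\mu_0\ge\lambda_1\ge\mu_1\ge\dots\ge\lambda_n\ge\mu_n}V_\lambda .
\end{equation}
Let $c_p=m_p(m_p-1)$, except that $c_n=0$ for even $D$. We have found
\begin{equation}\label{sol}
\begin{gathered}
f(z)=\left(z+\tfrac12\right)^\sigma\prod_{p=0}^n\big(z(z+1)-c_p\big),\\
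\rho_\ve=-\frac{f(l_\ve)}{2l_\ve(l_\ve+1)q_\ve(l_\ve)},\qquad
2W=-\lim_{z\to-1}\frac{f(z)}{q(z)},
\end{gathered}
\end{equation}
where $\rho_\ve$ refers to steps inside the box. In particular, $W\ge0$ unless $D$ is odd and $\mu_n=\frac12$. The coefficient of $z^d$ in (\ref{f}) gives a relation needed later:
\begin{equation}\label{bound}
\Phi_a\Phi_a+2W=c_0+\sum_{p=1}^n(c_p-l_p^2)-\tfrac12n(d-n-1)\le c_0 .
\end{equation}

\subsection*{Existence}

Let $\mu$ satisfy (\ref{mu}). Take the irreducible $Spin(D)$ module with highest weight $(\mu_0,\dots,\mu_{n-1})$ for odd $D$, or $(\mu_0,\dots,\mu_n)$ for even $D$. It contains (\ref{V}). Its generators $\Sigma_a=\Sigma_{a0}$ satisfy $[\Sigma_a,\Sigma_b]=iS_{ab}$, so they form a compatible vector operator.

We use the following property of the Gelfand--Tsetlin basis [13]. The generator $\Sigma_1$ changes no label other than $\lambda$, and its matrix element between two basis vectors that differ only by $\lambda\to\lambda+e_p$ is nonzero. In particular, $\rho_\ve^\Sigma>0$ for all steps inside the box.

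The numbers $\rho_\ve$ in (\ref{sol}) are also positive. Indeed, on an upward step $f(l_p)$ has the sign $(-1)^p$ and $q_p(l_p)$ has the sign $(-1)^{p-1}$, while $\rho_\ve=w_\ve\rho'_{-\ve}$ by (\ref{sym}). Define
\begin{equation}\label{Phi}
\Phi_a^\ve=\left(\rho_\ve/\rho^\Sigma_\ve\right)^{1/2}\Sigma_a^\ve
\end{equation}
for the steps inside the box, and let all other components vanish. This operator is Hermitian. By (\ref{rho}) for $\Sigma$, the factor in (\ref{Phi}) depends only on the coordinate being shifted. The two paths across any square are thus rescaled equally, and $\Phi$ is compatible.

With $f$ from (\ref{sol}), the poles of $f/q$ are simple and lie exactly at the $l_\eta$ that carry links. Its partial fraction expansion is therefore the function $\Theta$ of (\ref{f}). Since $f$ obeys (\ref{sym}), the first line of (\ref{key}) gives (\ref{lg}) for $l_\ve\ne-\frac12$.

An admissible $l_\ve=-\frac12$ occurs in two situations. If $\sigma=0$ and $l_n=\frac12$, then $f$ has a double zero at $-\frac12$ and $q$ a simple one. If $\sigma=1$ and $\ve=0$, then $f(-\frac12)=0\ne q(-\frac12)$. In both, $\Theta(-\frac12)=0$. This proves (\ref{a}).

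By (\ref{sol}), $2(l_\ve^2-1)W$ is the limit of $f/q_\ve$ at $-1$, which is the same at both ends of a link. This proves (\ref{Wlink}), and hence (\ref{b}). The matrix (\ref{Z}) satisfies (\ref{c}). Finally, (\ref{d}) holds because $V$ is multiplicity free. We have established the following result.

\medskip\noindent
{\bf Theorem 1.} \emph{Let $D\ge3$. Up to gauge equivalence, reflection and a constant shift of $H$, the irreducible generalized YCS are in one-to-one correspondence with the pairs $(\mu,\kappa)$, where $\kappa>0$ and $\mu$ satisfies (\ref{mu}). The isospin space is (\ref{V}), the gauge field is given by (\ref{A}) and (\ref{Phi}), and the potential is $W/r^2-Z/r$ with (\ref{Z}) and (\ref{sol}). Each system obeys (\ref{MM}).}

\section{Energy spectrum}

The bound states will be found from the highest components of their $so(D+1)$ multiplets. We leave aside the ordinary hydrogen atom ($D=3$, $\mu=0$), for which the answer is classical [1].

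\subsection*{Highest components}

For $\nu\in\mu_0+\mathbb Z$ put $N=\nu+\frac d2$. Let $\mathcal B_\nu$ be the space of sections $\chi$ over the unit sphere that lie in a finite-dimensional $Spin(D)$ module and satisfy
\[
J_{01}\chi=\nu\chi,\qquad (J_{0\alpha}+iJ_{1\alpha})\chi=0 .
\]
Evaluation at the pole $x_0=1$ identifies $\mathcal B_\nu$ with $V_{\le\nu}=\bigoplus_{\lambda_1\le\nu}V_\lambda$.

To see injectivity, note that the displayed operators and the $J_{ab}$ span the complexified $so(D)$. If $\chi$ vanishes at the pole, then by the Poincar\'e--Birkhoff--Witt theorem so do all its derivatives, and $\chi$ is analytic. For surjectivity, use Frobenius reciprocity. The sections with fibre $V_\lambda$ contain once each $Spin(D)$ module whose highest weight interlaces $\lambda$. Such modules with first entry $\nu$ exist only for $\nu\ge\lambda_1$. Their remaining entries then run through the $Spin(d-1)$ constituents of $V_\lambda$, so the dimensions agree.

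Let $\mathcal T_\nu$ be the space of $\mathcal B_\nu$-valued functions $u(r)$ annihilated by $M_0+iM_1$. This operator takes values in $\mathcal B_{\nu+1}$, so it suffices to impose the condition on the axis. Since $M_k=\pi_iJ_{ik}+\frac i2d\,\pi_k+Z\omega_k$, the condition reads $iN(\pi_0+i\pi_1)\psi+Z\psi=0$, or
\begin{equation}\label{ode}
\partial_ru=\Big(\frac{N+\Phi_1}{r}-\frac ZN\Big)u,\qquad u(r)\in V_{\le\nu}.
\end{equation}

If $\nu\ge\mu_0$, then $V_{\le\nu}=V$ and $\dim\mathcal T_\nu=\dim V$. If $\nu<\mu_0$, then $\mathcal T_\nu=0$. Indeed, by (\ref{ode}) the part of $u$ with the largest $\lambda_1$ is annihilated by the component of $\Phi_1$ that raises $\lambda_1$. This component is injective for $\lambda_1<\mu_0$, by the Gelfand--Tsetlin property quoted above.

\subsection*{The centrifugal operator}

We have $-\Delta=\frac12(J_{ik}-S_{ik})^2$, which at the pole equals $\frac12J_{ik}J_{ik}-X+\Phi_a\Phi_a+2\Phi_aJ_{0a}$. On $\mathcal B_\nu$, at the pole, $J_{0\alpha}$ acts as $-iS_{1\alpha}$ and $\frac12J_{ik}J_{ik}$ acts as $\nu(\nu+d-1)+\frac12S_{\alpha\beta}S_{\alpha\beta}$. Using $[X,\Phi_1]=2i\Phi_\alpha S_{1\alpha}+(d-1)\Phi_1$, we obtain on $V_{\le\nu}$
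\begin{equation}\label{Om}
\begin{gathered}
\Omega=(N+\Phi_1)(N+\Phi_1-1)+Y,\\
Y=\Phi_a\Phi_a+2W-S_{1\alpha}S_{1\alpha}-\Phi_1^2-[X,\Phi_1].
\end{gathered}
\end{equation}

Let $\nu\ge\mu_0$. By (\ref{rad}) and (\ref{ode}), $H$ acts on $\mathcal T_\nu$ as multiplication by
\begin{equation}\label{h}
h(r)=\frac Y{2r^2}+\frac{\{\Phi_1,Z\}}{2Nr}-\frac{Z^2}{2N^2}.
\end{equation}
Since $H$ preserves $\mathcal T_\nu$, we have $\partial_rh=[(N+\Phi_1)/r-Z/N,\,h]$. The $r^{-3}$ term gives $[\Phi_1,Y]=-2Y$. Thus $Y$ lowers the eigenvalues $\varphi$ of $\Phi_1$ by two. The matrix $\Omega$ is therefore triangular in an eigenbasis of $\Phi_1$, with eigenvalues $s(s-1)$, where $s=N+\varphi$.

The mean value of $Y$ in an eigenvector of $\Phi_1$ is zero. With (\ref{bound}) and (\ref{Om}) this gives $\varphi^2\le m_0(m_0-1)$. As $N\ge m_0$,
\begin{equation}\label{pos}
N+\Phi_1>\tfrac12\qquad(\nu\ge\mu_0).
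\end{equation}

We next show that $\Omega\ge\frac34$ on all sections. For $D\ge4$ and $W\ge0$ this follows from the definition of $\Omega$. In the remaining cases $D$ is odd and $\mu_n>0$, and we proceed in three steps.

(i) \emph{The numbers $\varphi$ are integers.} Since $2[X,\Phi_1]=Y^\dagger-Y$, the operator $X$ changes $\varphi$ only by $0,\pm2$, so it commutes with $e^{i\pi\Phi_1}$. Fix all Gelfand--Tsetlin labels except $\lambda$. The remaining basis vectors form a box, whose lowest corner is a simple eigenvector of $X$ and hence an eigenvector of $e^{i\pi\Phi_1}$. This corner generates their span under $X$ and $\Phi_1$, because the neighbours of any $\lambda$ have distinct values of $X$. So $e^{i\pi\Phi_1}$ is a scalar on the span. Conjugation by $(-1)^{\sum_{p\ge1}(\lambda_p-\mu_p)}$ reverses $\Phi_1$, so this scalar is $\pm1$.

(ii) \emph{The case $\mu_1\le\nu<\mu_0$ reduces to the case $\nu\ge\mu_0$.} In (\ref{Om}), a step inside $V_{\le\nu}$ and its reverse carry the positive factors $2(N-1-l_\ve)$ and $2(N+l_\ve)$. A diagonal similarity replaces both by $2[N(N-1)-l_\ve(l_\ve+1)]^{1/2}$. The vector operator rescaled by these factors is compatible, and by (\ref{sol}) its numbers $\rho_\ve$ are symmetric under $N\leftrightarrow m_0$. By (\ref{bound}), so is the diagonal part of $\Omega$. By (U), the spectrum of $\Omega$ on $\mathcal B_\nu$ equals its spectrum on $\mathcal B_{\mu_0}$ for the system $(\nu,\mu_1,\dots,\mu_n)$.

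(iii) Every eigenvalue of $\Omega$ thus has the form $s(s-1)$ with $s\in\mu_0+\mathbb Z$ and $s>\frac12$. For half-odd $\mu$ we get $s\ge\frac32$, as required. There remains $D=3$ with integer $\mu_1>0$, where we must exclude a zero mode of $\Omega=-\Delta+2W$. Here $W\ge0$ and $W\ne0$. A zero mode is covariantly constant and is annihilated by $W$. The values of the zero modes at the pole form a subspace of $\ker W$ invariant under $S$ and $\Phi$, which is zero by irreducibility.

\subsection*{Bound states}

In each $Spin(D)$ isotypic sector, $\Omega$ is a finite Hermitian matrix. The operator $-\partial_r^2+c/r^2$ with $c\ge\frac34$ is essentially self-adjoint on $C_0^\infty(0,\infty)$ [14, Theorem X.10]. By Hardy's inequality, $Z/r$ is a perturbation of relative bound zero. Hence $H$ is essentially self-adjoint.

Within a sector, its domain consists of all $u\in L^2$ with $Hu\in L^2$. These functions satisfy $u(0)=0$ and $\partial_ru,\,u/r\in L^2$. By (\ref{rad}), $M_k$ is symmetric on them and maps eigenfunctions to eigenfunctions of the same energy.

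The negative spectrum in a sector is discrete, since the potential vanishes at infinity. It is bounded below by $-\|Z\|^2/(2\min\Omega)$. As $\Omega$ is elliptic, only finitely many sectors reach below any given negative energy. So the negative spectrum of $H$ consists of eigenvalues, and each eigenspace is a finite-dimensional unitary $so(D+1)$ module.

In an irreducible module with highest weight $(\nu,\lambda)$, consider the vectors annihilated by all generators that raise $J_{01}$. They have $J_{01}=\nu$ and form one copy of $V_\lambda$ under the $so(d)$ spanned by $J_{\alpha\beta},J_{*\alpha}$. They belong to $\mathcal T_\nu$, so $\nu\ge\mu_0$.

Conversely, let $\nu\ge\mu_0$. By (\ref{ode}), (\ref{pos}) and $Z>0$, the norm $|u(r)|$ increases near $r=0$ and decays exponentially at infinity. All of $\mathcal T_\nu$ is therefore square integrable, and being $H$-invariant it lies in the domain of $H$.

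By (\ref{MM}), the Hermitian operators $H,J_{\alpha\beta},M_\alpha$ preserve $\mathcal T_\nu$. In terms of the value $u(r)$ they are represented by matrices polynomial in $1/r$. Equations (\ref{rad}), (\ref{ode}) and (\ref{h}) give their limits as $r\to\infty$:
\[
H\to-\frac{Z^2}{2N^2},\qquad J_{\alpha\beta}\to S_{\alpha\beta},\qquad M_\alpha\to\frac ZN\,S_{1\alpha}.
\]
The trace of any product of these operators does not depend on $r$, so it equals the trace of the product of the limits. Two families of Hermitian matrices with equal traces of all products are equivalent. Under this equivalence $J_{*\alpha}$ becomes $S_{1\alpha}$. Thus $\mathcal T_\nu\cong V$ as an $so(d)$ module, and $H=-Z_\lambda^2/(2N^2)$ on $V_\lambda$. This completes the count.

\medskip\noindent
{\bf Theorem 2.} \emph{The negative-energy subspace of the system $(\mu,\kappa)$ is the direct sum of the irreducible $Spin(D+1)$ modules with highest weights $(\nu,\lambda_1,\dots,\lambda_n)$, where}
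\[
\nu=\mu_0,\ \mu_0+1,\ \dots,\qquad \mu_0\ge\lambda_1\ge\mu_1\ge\dots\ge\lambda_n\ge\mu_n .
\]
\emph{Each module occurs once, and its energy is}
\begin{equation}\label{E}
E_{\nu\lambda}=-\frac{\kappa^2}{2\left(\nu+\frac{D-1}2\right)^2}\prod_{p:\ l_p\ne0}\frac1{l_p^2},
\qquad l_p=\lambda_p+\frac{D-1}2-p .
\end{equation}

\medskip
For $D=5$ and $\mu_2>0$, the constituents of $V$ are the $SU(2)\times SU(2)$ multiplets with isospins $\frac12(\lambda_1\pm\lambda_2)$, and
\[
E_{\nu\lambda}=-\frac{\kappa^2}{2(\nu+2)^2(\lambda_1+1)^2\lambda_2^2}.
\]
The choice $\mu=(T,T,T)$, $\kappa=e^2T(T+1)$ gives $\Phi=0$ and $2W=T(T+1)$. This is the YCS, with the spectrum found in [5]. The next choice, $\mu=(T+1,T,T)$, couples the multiplets $(T,0)$ and $(T+\frac12,\frac12)$ with $\rho_1=4$. On them $2W$ equals $T(T+3)$ and $T^2(T+2)/(T+1)$, and there are two Balmer series of $SO(6)$ multiplets.

In any dimension, equal labels $\mu_0=\dots=\mu_n$ give Meng's systems [6]. The solutions with $\mu_n=0$ are flat. They include the attractive sectors of [7] and, for $D\ge4$, the spin-one potential of [9]. All other solutions have $\mu_0>\mu_n>0$, and for them both $F$ and $\Phi$ are nonzero. There are infinitely many of these for every $D\ge3$, including even $D$.

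The classification assumes the form (\ref{HM}) with $\Gamma>0$. It does not cover indefinite Coulomb matrices, such as those of the spinor models in [8--10], or Runge--Lenz vectors with extra first-order terms, as in [15].

\begin{thebibliography}{99}
\bibitem{1} W. Pauli, Z. Phys. {\bf 36} (1926) 336; V. Fock, Z. Phys. {\bf 98} (1935) 145.
\bibitem{2} D. Zwanziger, Phys. Rev. {\bf 176} (1968) 1480; H. McIntosh and A. Cisneros, J. Math. Phys. {\bf 11} (1970) 896.
\bibitem{3} C.N. Yang, J. Math. Phys. {\bf 19} (1978) 320.
\bibitem{4} T. Iwai, J. Geom. Phys. {\bf 7} (1990) 507.
\bibitem{5} L.G. Mardoyan, A.N. Sissakian and V.M. Ter-Antonyan, \emph{Hidden symmetry of the Yang--Coulomb system}, arXiv preprint (March 1998).
\bibitem{6} G. Meng, J. Math. Phys. {\bf 48} (2007) 032105, arXiv:math-ph/0507028.
\bibitem{7} A. Kirchberg, J.D. L\"ange, P.A.G. Pisani and A. Wipf, \emph{Algebraic solution of the supersymmetric hydrogen atom in $d$ dimensions}, arXiv:hep-th/0208228.
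\bibitem{8} A.G. Nikitin, \emph{Laplace--Runge--Lenz vector for arbitrary spin}, arXiv:1308.4279.
\bibitem{9} A.G. Nikitin, \emph{Laplace--Runge--Lenz vector with spin in any dimension}, arXiv:1403.2867.
\bibitem{10} C. Quesne, \emph{Algebraic approach to a $d$-dimensional matrix Hamiltonian with $so(d+1)$ symmetry}, arXiv:2508.07949.
\bibitem{11} A.J. Bracken and H.S. Green, J. Math. Phys. {\bf 12} (1971) 2099; M.D. Gould, PhD thesis, University of Adelaide (1979).
\bibitem{12} H.-C. Wang, Nagoya Math. J. {\bf 13} (1958) 1.
\bibitem{13} I.M. Gelfand and M.L. Tsetlin, Dokl. Akad. Nauk SSSR {\bf 71} (1950) 1017.
\bibitem{14} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics II}, Academic Press (1975).
\bibitem{15} E. D'Hoker and L. Vinet, Phys. Rev. Lett. {\bf 55} (1985) 1043.
\end{thebibliography}

\end{document}
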